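# Optimal High Probability Complexity Bounds for Trust-Region Methods with Arbitrarily Corrupted Oracles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study trust-region methods whose function, gradient and Hessian estimates are accurate up to irreducible errors $\epsilon_f,\epsilon_g,\epsilon_H$ with probabilities $p_0,p_1,p_2$, and are arbitrary otherwise. No tail or moment condition is imposed. We propose a method that retests accepted steps and can undo them. For all $p_0>1/2$, $p_1>0$ and $\epsilon\gtrsim\epsilon_g+\sqrt{\epsilon_f}$, it visits an $\epsilon$-stationary point with probability $1-\beta$ in $O(\epsilon^{-2}+\log(1/\beta))$ oracle calls. A second-order version replaces $\epsilon^{-2}$ by $\epsilon^{-3/2}$, for all $p_2>0$. Both versions can run without knowledge of the noise levels, at the price of a factor $\log\log(1/\beta)$ in the confidence term. We prove that the first-order bound is optimal and that, when $p_1<1$, its conditions on $p_0$ and $\epsilon$ are necessary up to constant factors in $\epsilon$. Below the threshold $\sqrt{\epsilon_f}$ we determine the optimal complexity for $p_1>1/2$ and give an exponential lower bound for $p_1\le1/3$.

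## 1 Introduction

A trust-region (TR) method proposes a step by minimizing a local model, and then uses function values to decide whether to keep it [7]. We consider such methods for
$$\min_{x\in\mathbb R^n}\phi(x),$$
where $\phi$ is smooth, possibly nonconvex, and accessible only through stochastic oracles. Both the proposal and the decision can then be wrong. The survey [3] describes many settings in which this happens.

The analyses in [1, 11] allow random models but need exact function values. The analysis in [4] allows random function values, but needs arbitrarily small errors to be attainable and bounds the complexity only in expectation. Building on [12], Cao, Berahas and Scheinberg [5] obtained exponential tail bounds in the presence of irreducible errors. Their first-order method needs $O(\epsilon^{-2})$ iterations for $\epsilon\gtrsim\epsilon_f^{1/2}+\epsilon_g$. Their second-order method needs $O(\epsilon^{-3})$ iterations for $\epsilon\gtrsim\epsilon_f^{1/3}+\epsilon_g^{1/2}+\epsilon_H$. They assume bounded or subexponential function noise, a known bound on its level, and models that are accurate with probability above $1/2$.

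Later work relaxed some of these hypotheses. Fang, Lavaei and Na [9] allow function noise with a finite moment of order greater than one. Scheinberg and Xie [16] treat first-order methods with small $p_1$ and with function noise that has finite variance, including bounded corruptions. For heavy-tailed noise these analyses give polynomial tails, and the attainable accuracy depends on the mean error. The cubic regularization method of [15] attains $O(\epsilon^{-3/2})$ under subexponential function noise, but allows no irreducible error in the derivatives. The negative curvature method of [2] allows such errors and has rate $\epsilon^{-2}$ in the gradient tolerance.

Our contributions are as follows.

- **First order.** We remove every tail and moment condition on the function noise, keep the exponential tail, and allow any $p_1>0$ (Theorem 4.6). In contrast to [5, 9, 16], the attainable accuracy is independent of the size of the outliers and of $p_0,p_1$. The bound is linear in the Lipschitz constant, where that of [5] is quadratic.
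- **Unknown noise.** With no information about the noise levels, the same rate and accuracy hold with a tail $\exp(-\Omega(T/\log T))$ after $T$ iterations (Theorem 4.8).
- **Second order.** We obtain the rate $\epsilon^{-3/2}$ with irreducible errors and arbitrary corruption in all three oracles (Theorem 5.2). Within the iteration bound and the noise range of [5], the gradient norm improves from $\epsilon$ to $O(\epsilon^2)$.
- **Optimality.** We prove lower bounds for all randomized algorithms (Theorem 6.1).

To describe the last item, let $L_1$ be the Lipschitz constant of $\nabla\phi$, let $\Delta$ bound the initial optimality gap, and put
$$N=\frac{L_1\Delta}{\epsilon^2},\qquad K=\begin{cases}\min\{L_1\epsilon_f/\epsilon^2,\;N\}&\text{if }p_0>1/2,\\ N&\text{if }p_0\le1/2.\end{cases}\tag{1.1}$$
For fixed $p_0$ and $p_1\in(0,1)$, and for $\epsilon\ge6\epsilon_g$, $N\ge2$ and $\beta\le1/4$, the dimension-free number of oracle calls needed for confidence $1-\beta$ is as follows.

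| Regime | Number of calls |
|---|---|
| always | $\Omega(N+\sqrt{1+K}\,\log(1/\beta))$ |
| $p_0>1/2$ and $\epsilon\ge48\sqrt{L_1\epsilon_f}$ | $\Theta(N+\log(1/\beta))$ |
| $p_1>1/2$ | $\Theta(N+\sqrt{1+K}\,\log(1/\beta))$ |
| $p_0>1/2$, $p_1\le1/3$ and $K$ large | $2^{\Omega(K^{1/3})}$ |

Several ingredients are borrowed. Retesting earlier decisions and backtracking comes from the noisy search algorithms of Feige, Raghavan, Peleg and Upfal [10]. Our counting of radius changes follows [5, 11, 12]. Medians are a classical device, used in stochastic TR methods in [13]. Choosing the sign of a negative curvature step by function values appears in [2]. With exact oracles, TR methods with rate $\epsilon^{-3/2}$ are known; see [8]. Lower bounds for biased derivatives with bounded variance, a different model, are given in [17].

**Organization.** Section 2 fixes the oracle model and Section 3 describes the algorithms. Sections 4 and 5 contain the first- and second-order upper bounds. Section 6 contains the lower bounds, and Section 7 lists what remains open.

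## 2 Assumptions and oracles

Norms are Euclidean norms and the induced operator norms.

**Assumption 2.1.** The gradient $\nabla\phi$ is $L_1$-Lipschitz continuous.

**Assumption 2.2.** The Hessian $\nabla^2\phi$ is $L_2$-Lipschitz continuous.

**Assumption 2.3.** $\phi(x_0)-\inf\phi\le\Delta<\infty$.

Assumption 2.3 is in force throughout. Section 4 uses Assumption 2.1, and Section 5 uses Assumption 2.2. Each probability below is conditional on everything that occurred before the call.

**Oracle 0.** Given $x$, it returns $f$ with $\mathbb P\{|f-\phi(x)|\le\epsilon_f\}\ge p_0$.

**Oracle 1.** Given $x$ and $\delta^{(1)}>0$, it returns $g$ with $\mathbb P\{\|g-\nabla\phi(x)\|\le\epsilon_g+\kappa_{\rm eg}\delta^{(1)}\}\ge p_1$.

**Oracle 2.** Given $x$ and $\delta^{(2)}>0$, it returns a symmetric $H$ with $\mathbb P\{\|H-\nabla^2\phi(x)\|\le\epsilon_H+\kappa_{\rm eh}\delta^{(2)}\}\ge p_2$.

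An answer that satisfies its inequality is called *accurate*. Other answers are unrestricted. Except in Sections 4.3 and 6, we assume $p_0>1/2$ and $p_1,p_2>0$. These probabilities, or lower bounds on them, are inputs to the algorithm.

**Remark 2.4.** Oracles 1 and 2 are those of [5], without the restriction $p_j\ge1/2$. The bounded noise of [5] is Oracle 0 with $p_0=1$. The subexponential noise of [5], $\mathbb P\{|f-\phi(x)|>t\}\le e^{a(\epsilon_f'-t)}$, gives Oracle 0 with $\epsilon_f=\epsilon_f'+(\ln4)/a$ and $p_0=3/4$. Any noise with mean absolute error at most $\bar\epsilon$ gives Oracle 0 with $\epsilon_f=4\bar\epsilon$ and $p_0=3/4$, by Markov's inequality. Oracle 0 also covers noise with no finite moment.

## 3 Trust-region algorithms with retreat

### 3.1 Algorithms

One corrupted function value can cause a very bad step to be accepted. We therefore keep accepted points on a stack. Each point $y$ carries a label $d$, which records the claim $\phi(x_0)-\phi(y)\ge d$. The claim on top is retested in every iteration.

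> **Algorithm 1 (TR method with retreat).**
>
> **Inputs:** $x_0$; radii $\delta_0>0$ and $\delta_{\min}\in[0,\delta_0]$; $\gamma\in(0,1)$; a positive nondecreasing function $h$ on $(0,\infty)$; a trial rule; an odd integer $n_0$.
>
> Start with the stack containing only $(x_0,0)$. For $k=0,1,\dots$, let $(x_k,d_k)$ be the top entry, let $\tau_k=h(\delta_k)$, and do the following.
>
> 1. Apply the trial rule at $(x_k,\delta_k)$ to obtain a finite set $\mathcal Y_k$.
> 2. For each $y\in\{x_0,x_k\}\cup\mathcal Y_k$, let $f_k(y)$ be the median of $n_0$ new calls to Oracle 0, and put $D_k(y)=f_k(x_0)-f_k(y)$. Let $y_k$ maximize $D_k$ over $\mathcal Y_k$.
> 3. *(Retreat.)* If $D_k(x_k)<d_k$, remove the top entry and set $\delta_{k+1}=\delta_k/\gamma$.
> 4. *(Accept.)* Otherwise, if $D_k(y_k)\ge d_k+2\tau_k$, push $(y_k,\,D_k(y_k)-\tau_k)$ and set $\delta_{k+1}=\delta_k/\gamma$.
> 5. *(Reject.)* Otherwise, set $\delta_{k+1}=\max\{\gamma\delta_k,\delta_{\min}\}$.

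The bottom entry is never removed, because $D_k(x_0)=0$. An entry pushed in iteration $k$ has a label at least $\tau_k$ above the label beneath it.

Fix any $\eta>0$ and put $n_j=\lceil6/p_j\rceil$ for $j=1,2$. We use two trial rules at a point $x$ with radius $\delta$.

**Rule 1** (with $h(\delta)=\eta\delta^2$). Call Oracle 1 $n_1$ times with input $(x,\delta)$. For each answer $g$, include the points
$$x-t\,\frac{g}{\|g\|},\qquad t\in\Big\{\delta,\ \min\Big\{\delta,\frac{8h(\delta)}{\|g\|}\Big\}\Big\}.$$
If $g=0$, include $x$ instead. There are at most $Y=2n_1$ points. The shorter step is of Polyak type.

**Rule 2** (with $h(\delta)=\eta\delta^3$). Call Oracle 1 $n_1$ times with input $(x,\delta^2)$, and Oracle 2 $n_2$ times with input $(x,\delta)$. For each pair of answers $(g,H)$, include $x+s$, where $s$ is a global minimizer of
$$m(s)=\langle g,s\rangle+\tfrac12\langle Hs,s\rangle\quad\text{subject to }\|s\|\le\delta .$$
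For each $H$, also include $x\pm\delta v$, where $v$ is a unit eigenvector for $\lambda_{\min}(H)$. There are at most $Y=3n_1n_2$ points.

Other trial points, such as quasi-Newton steps, may be added without affecting the proofs, provided $Y$ counts them.

### 3.2 Accuracy of the estimates

With either rule, let $n_0$ be the least odd integer that is at least $2(2p_0-1)^{-2}\ln(200(Y+2))$. The number of oracle calls per iteration is then bounded in terms of $p_0,p_1,p_2$ alone.

**Lemma 3.1.** *Conditionally on the previous iterations, the following hold together with probability at least $0.99$. All medians in the current iteration are within $\epsilon_f$ of the true values, some gradient estimate is accurate, and (for Rule 2) some Hessian estimate is accurate.*

*Proof.* A median is within $\epsilon_f$ of the true value if more than half of its calls are accurate. By the Azuma–Hoeffding inequality, this fails with probability at most $\exp(-n_0(2p_0-1)^2/2)\le1/(200(Y+2))$. There are at most $Y+2$ medians. All $n_j$ calls to Oracle $j$ are inaccurate with probability at most $(1-p_j)^{n_j}\le e^{-6}$. Finally, $1/200+2e^{-6}<0.01$. ∎

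### 3.3 The algorithms as stochastic processes

Let $\mathcal F_{k-1}$ be the history before iteration $k$. In each application we specify a radius $\bar\delta>0$ and a stationarity condition. An iteration that meets this condition is a *hit*. Iteration $k$ is *true* if both of the following hold, and *false* otherwise.

- **(T1)** $|f_k(y)-\phi(y)|\le\epsilon_f$ for all $y\in\{x_0,x_k\}\cup\mathcal Y_k$.
- **(T2)** If $\delta_k\le\bar\delta$ and iteration $k$ is not a hit, then $\phi(y)\le\phi(x_k)-3\tau_k$ for some $y\in\mathcal Y_k$.

The only probabilistic property that the analysis uses is
$$\mathbb P\{\text{iteration }k\text{ is false}\mid\mathcal F_{k-1}\}\le q\le1/100\qquad\text{for all }k.\tag{3.1}$$
We write $\ell_k=\lceil\log_{1/\gamma}(\delta_k/\bar\delta)\rceil$. Thus $\ell_k\le0$ exactly when $\delta_k\le\bar\delta$, and $\ell_k\ge0$ exactly when $\delta_k>\gamma\bar\delta$.

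## 4 First-order stochastic convergence analysis

For Rule 1, iteration $k$ is a hit if $\|\nabla\phi(x_k)\|\le\epsilon$. For $\epsilon>\epsilon_g$, define
$$\bar\delta=\max\Big\{\frac{\epsilon-3\epsilon_g}{C_1},\ \frac{\epsilon-\epsilon_g}{C_2}\Big\},\quad C_1=\max\{9\sqrt{\eta L_1},\,12\eta,\,3\kappa_{\rm eg}\},\quad C_2=\frac{L_1}2+3\eta+\kappa_{\rm eg}.\tag{4.1}$$

We will use the following fact. If $\|g-\nabla\phi(x)\|\le e<G=\|\nabla\phi(x)\|$, then
$$\langle\nabla\phi(x),g/\|g\|\rangle\ge\sqrt{G^2-e^2}\ge G-e.\tag{4.2}$$
Indeed, the inner product is positive, and $\nabla\phi(x)$ lies within $e$ of the line spanned by $g$.

**Lemma 4.1 (Sufficient condition for decrease).** *Suppose that $\|\nabla\phi(x)\|>\epsilon$, $\delta\le\bar\delta$, and $g$ is accurate for the input $(x,\delta)$. Then one of the two points that Rule 1 generates from $g$ decreases $\phi$ by at least $3h(\delta)$.*

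*Proof.* Put $G=\|\nabla\phi(x)\|$, $e=\epsilon_g+\kappa_{\rm eg}\delta$ and $\tau=\eta\delta^2$. By (4.1), either $G>\epsilon_g+C_2\delta$ or $G>3\epsilon_g+C_1\delta$.

In the first case, (4.2) shows that the step of length $\delta$ decreases $\phi$ by at least $\delta(G-e)-L_1\delta^2/2\ge3\tau$.

In the second case $G>3e$, so $\|g\|\ge2G/3\ge\max\{2e,\,6\sqrt{L_1\tau},\,8\eta\delta\}$. The shorter step therefore has length $8\tau/\|g\|$, and $\langle\nabla\phi(x),g/\|g\|\rangle\ge\|g\|-e\ge\|g\|/2$. The decrease is at least $4\tau-32L_1\tau^2/\|g\|^2\ge3\tau$. ∎

Lemmas 3.1 and 4.1 give (3.1) for Rule 1. The next three lemmas, and Propositions 4.5 and 4.7, hold for any trial rule.

**Lemma 4.2 (True iterations).** *Let iteration $k$ be true, with $\tau_k\ge4\epsilon_f$.*

1. *If $\delta_k\le\bar\delta$ and the iteration is not a hit, then it is not a rejection.*
2. *If it pushes $(y,d)$, then $d\le\Delta$, and no true iteration ever removes this entry.*

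*Proof.* For part 1, suppose that there is no retreat, so $D_k(x_k)\ge d_k$. The point $y$ in (T2) satisfies
$$D_k(y)-D_k(x_k)=f_k(x_k)-f_k(y)\ge3\tau_k-2\epsilon_f\ge2\tau_k.$$
Hence the iteration is an acceptance.

For part 2, put $D=\phi(x_0)-\phi(y)\le\Delta$. Then $d\le D+2\epsilon_f-\tau_k\le D-2\epsilon_f$. A later true iteration $k'$ with this entry on top has $D_{k'}(y)\ge D-2\epsilon_f\ge d$, so it does not retreat. ∎

The next lemma is deterministic. It shows that each false iteration costs only a bounded number of iterations, however large its errors are.

**Lemma 4.3 (Counting iterations).** *Let $\delta_{\min}\le\bar\delta$. Suppose that none of the first $T$ iterations is a hit, that all of them have $\tau_k\ge4\epsilon_f$, and that $F$ of them are false. Then*
$$T\le\frac{2\Delta}{h(\gamma\bar\delta)}+6F+|\ell_0|.$$

*Proof.* Acceptances and retreats increase $\ell_k$ by one. Let $U^+$ and $U^-$ count those with $\ell_k\ge0$ and $\ell_k\le-1$, respectively. Let $R^+$ and $R^-$ count the rejections with $\ell_k\ge1$ and $\ell_k\le0$, respectively. A rejection lowers $\ell_k$ by at most one. If $\ell_k\ge1$, it lowers it by exactly one, because $\delta_{\min}\le\bar\delta$.

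Following the nonnegative sequences $\max\{\ell_k,0\}$ and $\max\{-\ell_k,0\}$ gives
$$R^+\le U^++\max\{\ell_0,0\},\qquad U^-\le R^-+\max\{-\ell_0,0\}.$$
By Lemma 4.2(1), $R^-\le F$. Therefore
$$T=U^++U^-+R^++R^-\le2U^++2F+|\ell_0|.\tag{4.3}$$

By Lemma 4.2(2), every retreat either is false or removes an entry pushed by a false acceptance. Charge the retreat to that false iteration. No iteration is charged twice. So in every initial segment of the run, there are at most as many retreats as false iterations.

Call an acceptance *large* if $\ell_k\ge0$. Its label exceeds the label beneath it by at least $h(\gamma\bar\delta)$. Let $k^*<T$ be the last true acceptance; if there is none, there are at most $F$ acceptances. Just after iteration $k^*$ the top label is at most $\Delta$. So the stack then holds at most $\Delta/h(\gamma\bar\delta)$ entries from large acceptances.

Every other large acceptance up to $k^*$ has been undone by a retreat, so these number at most the false iterations up to $k^*$. Every acceptance after $k^*$ is false. In total there are at most $\Delta/h(\gamma\bar\delta)+F$ large acceptances.

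Adding at most $F$ retreats gives $U^+\le\Delta/h(\gamma\bar\delta)+2F$. Substitute this in (4.3). ∎

**Lemma 4.4.** *Let $B_1,\dots,B_s$ be adapted indicators, each with conditional mean at most $q$ given the past. If $\mathrm e\,q\le\theta\le1$, where $\mathrm e=\exp(1)$, then $\mathbb P\{\sum_iB_i\ge\theta s\}\le(\mathrm e\,q/\theta)^{\theta s}$.*

*Proof.* Let $t=\lceil\theta s\rceil$. Any $t$ given indicators all equal one with probability at most $q^t$. So the probability in question is at most $\binom st q^t\le(\mathrm e\,sq/t)^t\le(\mathrm e\,q/\theta)^{\theta s}$. ∎

### 4.1 Convergence analysis: a known bound on the noise

**Proposition 4.5.** *Assume (3.1), $\delta_{\min}\le\bar\delta$, and $h(\delta)\ge4\epsilon_f$ for all positive $\delta\ge\delta_{\min}$. If*
$$T\ge4\Delta/h(\gamma\bar\delta)+2|\ell_0|,\tag{4.4}$$
*then the first $T$ iterations contain no hit with probability at most $(12\mathrm e\,q)^{T/12}\le e^{-T/12}$.*

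*Proof.* If there is no hit, Lemma 4.3 and (4.4) give $F\ge T/12$. Apply Lemma 4.4 with $\theta=1/12$, and note that $12\mathrm e/100<1/\mathrm e$. ∎

Applied to Rule 1, this gives our main theorem.

**Theorem 4.6.** *Let Assumptions 2.1 and 2.3 hold, with $p_0>1/2$ and $p_1>0$. Run Algorithm 1 with Rule 1 and $\delta_{\min}=2\sqrt{r/\eta}$, where $r\ge\epsilon_f$. Let $\epsilon>\epsilon_g$ be such that the radius $\bar\delta$ in (4.1) is at least $\delta_{\min}$. Then*
$$\mathbb P\Big\{\min_{0\le k<T}\|\nabla\phi(x_k)\|\le\epsilon\Big\}\ge1-e^{-T/12}\qquad\text{for all }\ T\ge\frac{4\Delta}{\eta\gamma^2\bar\delta^2}+2\Big|\log_\gamma\frac{\delta_0}{\bar\delta}\Big|+2 .$$

*Proof.* We have $\eta\delta_{\min}^2=4r\ge4\epsilon_f$, and (3.1) holds by Lemmas 3.1 and 4.1. Apply Proposition 4.5. ∎

**Remark.** Put $\bar L=C_1^2/\eta=\max\{81L_1,144\eta,9\kappa_{\rm eg}^2/\eta\}$. The theorem applies to every $\epsilon>3\epsilon_g+2\sqrt{\bar Lr}$, and the leading term is then at most
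$$\frac{4\bar L\Delta}{\gamma^2(\epsilon-3\epsilon_g)^2}.$$
It also applies to every $\epsilon>\epsilon_g+2C_2\sqrt{r/\eta}$. The coefficient $1$ of $\epsilon_g$ here is best possible, by Proposition 6.2. The algorithm does not use $\epsilon,\epsilon_g,\kappa_{\rm eg},L_1$ or $\Delta$.

### 4.2 Convergence analysis: unknown noise

Without a lower bound on the radius, a few false rejections could push it to a scale where noise hides all progress. We prevent this by changing the radius slowly. For a budget of $T\ge64$ iterations, set
$$\delta_{\min}=0,\qquad\delta_0=T,\qquad\gamma=2^{-1/\nu},\qquad\nu=\lfloor T/(10\log_2T)\rfloor\ge1 .\tag{4.5}$$

**Proposition 4.7.** *Assume (3.1), (4.5) and $h(\bar\delta/2)\ge4\epsilon_f$. If $T\ge\max\{64,\ \bar\delta,\ 1/\bar\delta,\ 8\Delta/h(\bar\delta/2)\}$, then the first $T$ iterations contain no hit with probability at most*
$$\beta_T:=e^{-T/12}+2T\,4^{-\nu}.$$

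*Proof.* We have $0\le\ell_0\le2\nu\log_2T+1\le T/5+1$, so $2|\ell_0|\le T/2$. Since $\gamma\ge1/2$, (4.4) holds. Suppose that there is no hit.

If $\delta_k\ge\bar\delta/2$ for all $k<T$, then Lemma 4.3 gives $F\ge T/12$. This event has probability at most $e^{-T/12}$.

Otherwise, let $k<T$ be the first index with $\delta_k<\bar\delta/2$, so that $\ell_k\le-\nu$. Let $i<k$ be the last index with $\ell_i\ge0$; then $\ell_i=0$. Iterations $i,\dots,k-1$ all have radius in $[\bar\delta/2,\bar\delta]$, so every rejection among them is false by Lemma 4.2(1). These rejections outnumber the other iterations by at least $\nu$.

Thus some window of $s\ge\nu$ consecutive iterations, starting before $T$, is at least half false. For a fixed window, Lemma 4.4 bounds the probability of this by $(2\mathrm e/100)^{s/2}\le4^{-s}$. Summing over $i$ and $s$ gives at most $2T4^{-\nu}$. ∎

**Theorem 4.8.** *Let Assumptions 2.1 and 2.3 hold, with $p_0>1/2$ and $p_1>0$. Run Algorithm 1 with Rule 1 and (4.5). Let $\epsilon>\epsilon_g$ be such that $\bar\delta$ in (4.1) is at least $4\sqrt{\epsilon_f/\eta}$. If $T\ge\max\{64,\ \bar\delta,\ 1/\bar\delta,\ 32\Delta/(\eta\bar\delta^2)\}$, then*
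$$\mathbb P\Big\{\min_{0\le k<T}\|\nabla\phi(x_k)\|\le\epsilon\Big\}\ge1-\beta_T.$$

*Proof.* Apply Proposition 4.7 with $h(\delta)=\eta\delta^2$. ∎

**Remark.** The accuracy condition holds whenever $\epsilon>3\epsilon_g+4\sqrt{\bar L\epsilon_f}$. Since $\beta_T=\exp(-\Omega(T/\log T))$, a small failure probability $\beta$ is reached with $T=O(\epsilon^{-2}+\log(1/\beta)\log\log(1/\beta))$. Running with $T=64,128,\dots$ removes the need for a budget, at the cost of a constant factor. The only problem data used are then $p_0$ and $p_1$.

### 4.3 Convergence analysis: accuracy below the function noise

When $p_1>1/2$, the condition $\epsilon\gtrsim\sqrt{L_1\epsilon_f}$ can be dropped, at a cost in the confidence term only. In this subsection $p_0$ is arbitrary and all constants are known to the algorithm. We take $\kappa_{\rm eg}=0$, since a small input $\delta^{(1)}$ makes that term negligible. Assume $\epsilon\ge6\epsilon_g$.

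We first boost the gradient oracle by the majority device of [14]. Call it $O((2p_1-1)^{-2})$ times. Return an answer $\hat g$ that has more than half of the answers within distance $2\epsilon_g$, or any answer if there is none. With probability at least $0.99$, more than half of the answers are accurate. In that case such a $\hat g$ exists, and it lies within $2\epsilon_g$ of an accurate answer. Hence $\|\hat g-\nabla\phi(x)\|\le3\epsilon_g\le\epsilon/2$.

For an integer $b\ge1$, define a *walk* from $z_0$ by
$$z_{t+1}=z_t-\alpha\,\hat g_t/\|\hat g_t\|,\qquad\alpha=\epsilon/(2L_1),\qquad0\le t<b^2,$$
where $\hat g_t$ is the boosted estimate at $z_t$. No step is taken if $\hat g_t=0$.

**Lemma 4.9.** *With probability at least $1-(b+1)e^{-b/60}$, either $\|\nabla\phi(z_t)\|\le\epsilon$ for some $t<b^2$, or $\phi(z_{b^2})\le\phi(z_0)-b^2\epsilon^2/(16L_1)$.*

*Proof.* Let $G_t=\|\nabla\phi(z_t)\|$, and let $B_t$ indicate that the error of $\hat g_t$ exceeds $\epsilon/2$. If $G_t>\epsilon$, then $L_1\alpha^2/2\le\alpha G_t/4$, and (4.2) gives
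$$\phi(z_{t+1})-\phi(z_t)\le\alpha G_t\,(2B_t-\tfrac12).\tag{4.6}$$

Split the walk into $b$ blocks of $b$ steps. Within a block, $G_t$ differs from its initial value $G$ by at most $b\epsilon/2$. Call the block *steep* if $G\ge b\epsilon$.

By Lemma 4.4, except with probability $b(24\mathrm e/100)^{b/24}\le be^{-b/60}$, every block has $\sum B_t\le b/24$. On a steep block $G/2\le G_t\le3G/2$, so then
$$\sum2G_tB_t\le bG/8\le\tfrac14\sum G_t .$$

Put $u_t=0$ on steep blocks and $u_t=2G_t/(3b\epsilon)$ on the others. The variable $u_t$ lies in $[0,1]$ and is determined before $B_t$. The conditional mean of $\exp(u_t(B_t-1/8))$ is at most $\exp(0.02u_t-u_t/8)\le1$. By Markov's inequality, $\sum_tu_t(B_t-1/8)\le b/24$ except with probability $e^{-b/24}$. Equivalently, the sum of $G_t(2B_t-1/4)$ over the non-steep blocks is at most $b^2\epsilon/8$.

Outside these exceptional events, if all $G_t>\epsilon$, summing (4.6) gives
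$$\phi(z_{b^2})-\phi(z_0)\le\alpha\Big(\frac{b^2\epsilon}8-\frac14\sum_tG_t\Big)\le-\frac{\alpha b^2\epsilon}{8}=-\frac{b^2\epsilon^2}{16L_1}.\qquad∎$$

**Theorem 4.10.** *Let Assumptions 2.1 and 2.3 hold, with $p_1>1/2$, $\epsilon\ge6\epsilon_g$, $N\ge1$ and $\beta\le1/4$. There is an algorithm that queries a point with $\|\nabla\phi\|\le\epsilon$, with probability at least $1-\beta$, within*
$$O\big(N+\sqrt{1+K}\,\log(1/\beta)\big)$$
*oracle calls. Here $N$ and $K$ are given by (1.1), and the implied constant depends only on $p_0,p_1$.*

*Proof.* Put $b=\lceil\sqrt{192K}\rceil+b_0$ and $q=(b+2)e^{-b/60}$. Choose the absolute constant $b_0$ so large that $q\le1/100$ and $12\mathrm e\,q\le e^{-b/120}$. Note that $b^2=O(N)$. A walk uses $O(b^2)$ calls.

Suppose first that $K=N$. Then $b^2\epsilon^2/(16L_1)>\Delta$, so the second alternative of Lemma 4.9 is impossible for $z_0=x_0$. Performing $\lceil120\ln(1/\beta)/b\rceil$ walks from $x_0$ therefore suffices.

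Suppose now that $K<N$. Then $p_0>1/2$ and $K=L_1\epsilon_f/\epsilon^2$. Run Algorithm 1 with $\delta_0=\delta_{\min}=\bar\delta=1$ and the constant function $h\equiv b^2\epsilon^2/(48L_1)\ge4\epsilon_f$. The trial rule ignores the radius and returns the endpoint of a walk from $x_k$. An iteration is a hit if the first alternative of Lemma 4.9 occurs.

Choose $n_0=O(b)$ so that (T1) fails with probability at most $e^{-b/60}$. Then (3.1) holds with our $q$. By Proposition 4.5, it suffices to run $\lceil192N/b^2+1440\ln(1/\beta)/b\rceil$ iterations.

In both cases the number of calls is $O(b^2+N+b\log(1/\beta))$. ∎

## 5 Second-order stochastic convergence analysis

Only the lemma on trial points needs to change. Put $C_3=2L_2+6\eta+3\kappa_{\rm eg}+2\kappa_{\rm eh}$. Call a point $y$ *$\delta$-critical* if
$$\|\nabla\phi(y)\|\le3\epsilon_g+2\epsilon_H\delta+C_3\delta^2\quad\text{and}\quad\lambda_{\min}(\nabla^2\phi(y))\ge-2\epsilon_H-C_3\delta .$$

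**Lemma 5.1 (Decrease or criticality).** *Let $g$ and $H$ be accurate for the inputs $(x,\delta^2)$ and $(x,\delta)$, and let $s,v$ be as in Rule 2. Then either one of the points $x+s$, $x\pm\delta v$ decreases $\phi$ by at least $3\eta\delta^3$, or $x+s$ is $\delta$-critical.*

*Proof.* Put $e_1=\epsilon_g+\kappa_{\rm eg}\delta^2$ and $e_2=\epsilon_H+\kappa_{\rm eh}\delta$. Suppose that none of the three points gives the stated decrease. By Taylor's theorem,
$$-m(s)\le3\eta\delta^3+e_1\delta+e_2\delta^2/2+L_2\delta^3/6 .$$
The optimality conditions for the TR subproblem [7, Section 7.2] give $\lambda\ge0$ with
$$(H+\lambda I)s=-g,\qquad H+\lambda I\succeq0,\qquad\lambda(\delta-\|s\|)=0.$$
Hence $-m(s)=\frac12\langle(H+\lambda I)s,s\rangle+\frac\lambda2\|s\|^2\ge\frac\lambda2\delta^2$, and $\|g+Hs\|=\lambda\delta\le-2m(s)/\delta$. It follows that
$$\|\nabla\phi(x+s)\|\le\|g+Hs\|+e_1+e_2\delta+\tfrac12L_2\delta^2\le3e_1+2e_2\delta+(6\eta+\tfrac56L_2)\delta^2 .$$
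This gives the gradient bound.

Averaging the Taylor bounds at $x+\delta v$ and $x-\delta v$ cancels the gradient term:
$$-3\eta\delta^3\le\tfrac12\delta^2\langle\nabla^2\phi(x)v,v\rangle+L_2\delta^3/6 .$$
Also, $\lambda_{\min}(\nabla^2\phi(x))\ge\lambda_{\min}(H)-e_2\ge\langle\nabla^2\phi(x)v,v\rangle-2e_2$. Moving from $x$ to $x+s$ changes the least eigenvalue by at most $L_2\delta$. Therefore
$$\lambda_{\min}(\nabla^2\phi(x+s))\ge-2e_2-(6\eta+\tfrac43L_2)\delta.\qquad∎$$

**Theorem 5.2.** *Let Assumptions 2.2 and 2.3 hold, with $p_0>1/2$ and $p_1,p_2>0$. Run Algorithm 1 with Rule 2, and let $\bar\delta>0$. Let $E_T$ be the event that $\mathcal Y_0\cup\dots\cup\mathcal Y_{T-1}$ contains a $\bar\delta$-critical point.*

1. *If $\delta_{\min}=(4r/\eta)^{1/3}$ with $r\ge\epsilon_f$, and $\bar\delta\ge\delta_{\min}$, then $\mathbb P(E_T)\ge1-e^{-T/12}$ for all*
$$T\ge\frac{4\Delta}{\eta\gamma^3\bar\delta^3}+2\Big|\log_\gamma\frac{\delta_0}{\bar\delta}\Big|+2.$$
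2. *If (4.5) is used and $\eta\bar\delta^3\ge32\epsilon_f$, then $\mathbb P(E_T)\ge1-\beta_T$ whenever $T\ge\max\{64,\ \bar\delta,\ 1/\bar\delta,\ 64\Delta/(\eta\bar\delta^3)\}$.*

*Proof.* Call iteration $k$ a hit if $\mathcal Y_k$ contains a $\bar\delta$-critical point. A $\delta$-critical point with $\delta\le\bar\delta$ is $\bar\delta$-critical, so Lemmas 3.1 and 5.1 give (3.1). Apply Propositions 4.5 and 4.7. ∎

**Remark.** Take $\bar\delta=\sqrt{\epsilon/C_3}$ in part 2, with
$$\epsilon\ge\max\{\epsilon_g,\ \epsilon_H^2/C_3,\ C_3(32\epsilon_f/\eta)^{2/3}\}.$$
We obtain a point with $\|\nabla\phi\|\le6\epsilon$ and $\lambda_{\min}(\nabla^2\phi)\ge-3\sqrt{C_3\epsilon}$. The leading term of the bound is $64C_3^{3/2}\Delta/(\eta\epsilon^{3/2})$. Part 1 is analogous, with $r$ in place of $\epsilon_f$.

The power of $\epsilon$ is optimal by [6]. So is the dependence on $L_2$ when $\eta\asymp L_2\gtrsim\kappa_{\rm eg}+\kappa_{\rm eh}$.

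For the criterion $\max\{\|\nabla\phi\|,-\lambda_{\min}(\nabla^2\phi)\}\le\epsilon\le1$ of [5], take $\bar\delta\asymp\epsilon$. This requires only $\epsilon\gtrsim\epsilon_f^{1/3}+\epsilon_g+\epsilon_H$, so the term $\epsilon_g^{1/2}$ of [5] improves to $\epsilon_g$. No bound on the model Hessians is needed. As in [15], the guarantee concerns a trial point.

## 6 Lower bounds: adversarial examples

We now consider arbitrary randomized algorithms that know the dimension and all constants. We take $x_0=0$ and $\kappa_{\rm eg}=\kappa_{\rm eh}=0$. An algorithm *fails* if none of its query points has $\|\nabla\phi\|\le\epsilon$.

Let $\mathcal T(\beta)$ be the least $T$ for which some algorithm makes at most $T$ calls to Oracles 0 and 1 and fails with probability at most $\beta$. This must hold in every dimension, for every $\phi$ satisfying Assumptions 2.1 and 2.3, and for all admissible oracles.

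We use one external result. By [6, Theorem 2], a randomized algorithm with exact access to the function and all its derivatives needs at least $c_j\Delta L_j^{1/j}\epsilon^{-(j+1)/j}$ queries to succeed with probability $1/2$. This is a worst-case bound over all dimensions and all functions with gap at most $\Delta$ and $L_j$-Lipschitz $j$th derivative. The constant $c_j>0$ depends only on $j$.

**Theorem 6.1.** *Fix $p_0\in(0,1]$ and $p_1\in(0,1)$. Let $N\ge2$ and $\beta\le1/4$. Implied constants depend only on $p_0,p_1$.*

1. *If $\epsilon<\epsilon_g$, then $\mathcal T(\beta)=\infty$.*
2. *In all cases, $\mathcal T(\beta)\gtrsim N+\sqrt{1+K}\,\log(1/\beta)$.*
3. *Let $\epsilon\ge6\epsilon_g$. The bound in part 2 is attained up to a constant if $p_1>1/2$. It is also attained if $p_0>1/2$ and $\epsilon\ge48\sqrt{L_1\epsilon_f}$.*
4. *If $p_0>1/2$ and $p_1\le1/3$, then $\mathcal T(\beta)\ge\frac34\,2^{\lfloor K^{1/3}/10\rfloor}$.*

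In particular, a bound $O(N+\log(1/\beta))$ for all $\beta$ requires $K=O(1)$. Outside the trivial range $N=O(1)$, this means $p_0>1/2$ and $\epsilon\gtrsim\sqrt{L_1\epsilon_f}$. These are the hypotheses of Theorem 4.6 with $r=\epsilon_f$ and $\eta=L_1$.

The proof uses three examples and is completed in Section 6.4.

### 6.1 A hidden linear term

**Proposition 6.2.** *Let $\epsilon<a\le\sqrt{2L_1\Delta}$, and fix an algorithm that makes $T$ calls. Give it exact function values, but answer every gradient call at $x$ with $L_1x$. There are a dimension $n$ and a unit vector $u$ such that it fails with probability at least $1/2$ on*
$$\phi_u(x)=\tfrac12L_1\|x\|^2+a\langle u,x\rangle .$$

*Proof.* The gap of $\phi_u$ is $a^2/(2L_1)\le\Delta$. Draw $u$ uniformly from the unit sphere, and let $V_t$ be the span of the first $t$ query points. The first $t$ answers depend on $u$ only through its projection $P_{V_t}u$.

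Given the past and this projection, the remaining component of $u$ is rotationally symmetric in $V_t^\perp$. So each query increases $\mathbb E\|P_{V_t}u\|^2$ by at most $1/(n-T)$.

For $x\in V_T$ we have $\|\nabla\phi_u(x)\|^2\ge a^2(1-\|P_{V_T}u\|^2)$. For large $n$, this exceeds $\epsilon^2$ with probability at least $1/2$, by Markov's inequality. Averaging yields a fixed $u$. ∎

### 6.2 A hidden cliff

This example covers both orders $j\in\{1,2\}$. Put $N_j=\Delta L_j^{1/j}\epsilon^{-(j+1)/j}$. Let $K_j=N_j\min\{1,\epsilon_f/\Delta\}$ if $p_0>1/2$, and $K_j=N_j$ otherwise. Thus $K_1=K$.

**Proposition 6.3.** *There are absolute constants $C,K_0$ with the following property. Suppose that $K_j\ge K_0$ and $p=\max\{1/2,p_1,p_j\}<1$. Every algorithm that makes $T$ calls to Oracles $0,\dots,j$ fails with probability at least*
$$\tfrac12(1-p)^{CT/K_j^{j/(j+1)}}$$
*on some instance with $L_j$-Lipschitz $j$th derivative, gap at most $\Delta$, and $\epsilon_g=\epsilon_H=0$.*

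*Proof.* **The functions.** Fix $C^\infty$ functions $S,\chi:\mathbb R\to[0,1]$ such that $S=0$ on $(-\infty,1/3]$, $S=1$ on $[2/3,\infty)$, $\chi=1$ on $[1/3,2/3]$, and $\chi$ has compact support in $(0,1)$.

Let $w>20\|\chi'\|_\infty$ be an integer, and put $M=w^j$ and $P=Mw$. For $0\le i<M$ and $z\in[0,P)$, define
$$s_i(z)=-2z+2P\,S(z/w-i),\qquad\chi_i(z)=\chi(z/w-i).$$
Both extend to smooth $P$-periodic functions. The sets $W_i=[iw,(i+1)w)+P\mathbb Z$ partition $\mathbb R$. For $1\le l\le4T$, define on $\mathbb R\times\mathbb R^{4T}$
$$\phi_{i,l}(z,y)=s_i(z)+\tfrac12\|y\|^2-20\,\chi_i(z)\sin(y_l/5).$$
These functions have four properties.

(a) The $j$th derivative is Lipschitz with an absolute constant $c$. This holds because $P=w^{j+1}$ and the last term involves only two coordinates.

(b) We have $|\phi_{i,l}-\frac12\|y\|^2|\le2P+20$ and $\phi_{i,l}(0)=0$. So the gap is at most $2P+20$.

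(c) If $z\notin W_i$, the gradient is $(-2,y)$ and the Hessian is $\operatorname{diag}(0,I)$. With $\bar z=z\bmod P$, the value is one of the two numbers $\frac12\|y\|^2-2\bar z$ and $\frac12\|y\|^2-2\bar z+2P$.

(d) If $\|\nabla\phi_{i,l}(z,y)\|\le1$, then $l$ is the unique index with $|y_l|>1$.

To see (d), note that $s_i'(z)=-2$ would imply $|\partial_z\phi_{i,l}|\ge2-20\|\chi'\|_\infty/w>1$. So $s_i'(z)\ne-2$, which forces $\chi_i(z)=1$. Then $|y_l-4\cos(y_l/5)|\le1$, which rules out $|y_l|\le1$. Every other partial derivative in $y$ equals the corresponding coordinate, so those coordinates lie in $[-1,1]$.

**The oracles.** Define *reference answers* that do not depend on $(i,l)$. For derivatives, use the expressions in (c). For values, use $\frac12\|y\|^2$ if $p_0>1/2$, and a uniformly random one of the two numbers in (c) if $p_0\le1/2$.

The oracles for $\phi_{i,l}$ give the reference answer when $z\notin W_i$. When $z\in W_i$, they toss an independent coin. They give the exact answer with probability $p$, and the reference answer otherwise.

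Derivatives are thus exact with probability at least $p$. If $p_0>1/2$, value errors never exceed $2P+20$. If $p_0\le1/2$, values are exact with probability at least $1/2$.

**The failure probability.** Run the algorithm on reference answers alone, and choose $(i,l)$ uniformly and independently of this run. By Markov's inequality, more than $4T/M$ calls have $z\in W_i$ with probability at most $1/4$. By (d), some query has $\|\nabla\phi_{i,l}\|\le1$ with probability at most $1/4$. So for some fixed $(i,l)$, neither event occurs with probability at least $1/2$.

Couple this run with the actual run on $\phi_{i,l}$. The two coincide if every coin selects the reference answer. Hence, with probability at least $\frac12(1-p)^{4T/M}$, the actual run queries no point with gradient norm at most $1$.

**Scaling.** Replace $\phi_{i,l}(x)$ by $\epsilon\varrho\,\phi_{i,l}(x/\varrho)$, where $\varrho=(c\epsilon/L_j)^{1/j}$, and scale the answers accordingly. The gradient threshold becomes $\epsilon$ and the Lipschitz constant becomes $L_j$. The gap and the value errors are admissible if $c^{1/j}(2w^{j+1}+20)\le K_j$. Take the largest such $w$. For large $K_0$, it satisfies $w>20\|\chi'\|_\infty$ and $M\gtrsim K_j^{j/(j+1)}$. ∎

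For $j=2$, the proposition shows that the conditions $p_0>1/2$ and $\epsilon\gtrsim L_2^{1/3}\epsilon_f^{2/3}$ are necessary for a tail like that of Theorem 5.2(1), when $p_1,p_2<1$ and $N_2$ is large.

### 6.3 Three possible gradients at every point

**Proposition 6.4.** *For each $n\ge1$ there are functions $\phi_\sigma:\mathbb R^n\to\mathbb R$, indexed by $\sigma\in\{\pm1\}^n$, and a function $f$ independent of $\sigma$, with the following properties.*

1. *Each $\nabla\phi_\sigma$ is $3$-Lipschitz, the gap is at most $5n$, and $|\phi_\sigma-f|\le5n$.*
2. *If $\|\nabla\phi_\sigma(x)\|\le1/(8n)$, then $\sigma_ix_i>0$ for all $i$.*
3. *For each $x$, the set $\{\nabla\phi_\sigma(x):\sigma\in\{\pm1\}^n\}$ has at most three elements.*

*Proof.* For $a\in\mathbb R^{n+1}$, define the smoothed minimum
$$\mu(a)=\min\Big\{\langle\lambda,a\rangle+\tfrac12\|\lambda\|^2:\ \lambda\ge0,\ \sum_i\lambda_i=1\Big\}.$$
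Then $\min a\le\mu(a)\le\min a+1/2$. The gradient of $\mu$ is the minimizer $\lambda(a)$. This is the projection of $-a$ onto the simplex, so it is $1$-Lipschitz. It has the form $\lambda_i=\max\{\zeta-a_i,0\}$ with $\zeta\le\min a+1$.

Call $i$ *idle* if $a_i\ge\min a+1$. Idle indices have $\lambda_i=0$, and $\lambda(a)$ is determined by the non-idle indices and their values.

Let $\omega(t)$ equal $0$ for $t\le-1$, $(t+1)^2/2$ for $-1\le t\le0$, and $t+1/2$ for $t\ge0$. Let $\theta(0)=0$, and let $\theta'(t)$ be the projection of $t$ onto $[-\frac1{4n},\frac1{4n}]$. Define
$$\psi(x)=\sum_{i=1}^n\theta(x_i),\qquad a_i=4i+\omega(\sigma_ix_i)\ \ (i\le n),\qquad a_{n+1}=4n+4,\qquad\phi_\sigma(x)=\psi(x)-\mu(a).$$
With $y_i=\sigma_ix_i$, we have
$$\sigma_i\,\partial_i\phi_\sigma(x)=\theta'(y_i)-\lambda_i(a)\,\omega'(y_i).\tag{6.1}$$

*Part 1.* The maps $\theta'$, $\omega'$ and $x\mapsto\lambda(a)$ are $1$-Lipschitz, and $\lambda_i,\omega'\in[0,1]$. So (6.1) gives the Lipschitz bound. Also $\psi\ge\psi(0)=0$ and $4\le\mu(a)\le4n+9/2$. The other two claims follow, with $f=\psi-4$.

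*Part 2.* By (6.1), $\theta'(y_i)\ge-1/(8n)$. Thus $y_i\ge-1/8$ and $\omega'(y_i)\ge7/8$. Using (6.1) again,
$$\lambda_i\le\frac87\Big(\frac1{4n}+\frac1{8n}\Big)=\frac3{7n}\qquad(i\le n).$$
Hence $\lambda_{n+1}>0$, so $n+1$ is not idle. This gives $4n+4<a_i+1$ for every $i\le n$. Therefore $\omega(y_i)>3$, and $y_i>0$.

*Part 3.* Fix $x$. Choose $\sigma^*$ with $\sigma_i^*x_i=|x_i|$ for all $i$. Let $a^*$ be the corresponding vector, and put $A=\min a^*$.

For $\sigma\ne\sigma^*$, let $j$ be the first index at which they differ. Then $a_i=a_i^*$ for $i<j$, and $a_j=4j+\omega(-|x_j|)\le4j+1/2$. All indices $i>j$ are therefore idle, so $\nabla\phi_\sigma(x)$ depends on $\sigma$ only through $j$. There are three cases.

- If $4j\ge A+1$, the minimum $A$ is attained before index $j$. All $i\ge j$ are idle for both $a$ and $a^*$. The gradient equals $\nabla\phi_{\sigma^*}(x)$.
- If $4j\le A-2$, then $\omega(|x_j|)\ge2$, so $|x_j|\ge3/2$. Hence $a_j=4j$ and $\omega'(y_j)=0$. All $i<j$ have $a_i\ge A\ge a_j+2$ and are idle. The gradient equals $\nabla\psi(x)$.
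- Otherwise $A-2<4j<A+1$, which holds for at most one $j$.

This gives at most three gradients. ∎

### 6.4 Proof of Theorem 6.1

*Part 1.* Apply Proposition 6.2 with $a=\min\{\epsilon_g,2\epsilon\}$. The answer $L_1x$ is then always accurate, so the failure probability is at least $1/2$ for every $T$.

*Part 2.* The bound $\mathcal T(\beta)\gtrsim N$ is the result quoted from [6]. If $K\ge K_0$, Proposition 6.3 with $j=1$ gives $\mathcal T(\beta)\gtrsim\sqrt K\log(1/(2\beta))$.

If $K<K_0$, apply Proposition 6.2 with $a=2\epsilon$. Let the gradient oracle return the exact gradient with probability $p_1$, and $L_1x$ otherwise. The failure probability is at least $\frac12(1-p_1)^T$, so $\mathcal T(\beta)\gtrsim\log(1/(2\beta))$.

Finally, $\log(1/(2\beta))\ge\frac12\log(1/\beta)$ for $\beta\le1/4$.

*Part 3.* The first case is Theorem 4.10. For the second, apply Theorem 4.6 with $\eta=L_1$, $\gamma=1/2$, $r=\epsilon_f$ and $\delta_0=\bar\delta$. Here $C_1=12L_1$, so $\bar\delta\ge\epsilon/(24L_1)\ge\delta_{\min}$. Hence $O(N+\log(1/\beta))$ calls suffice.

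*Part 4.* Put $n=\lfloor K^{1/3}/10\rfloor$; the claim is trivial if $n=0$. Rescale the functions of Proposition 6.4 so that the Lipschitz constant $3$ becomes $L_1$ and the threshold $1/(8n)$ becomes $\epsilon$. The bound $5n$ becomes
$$960\,n^3\epsilon^2/L_1\le\min\{\epsilon_f,\Delta\}.$$
Let Oracle 0 return the rescaled $f$. Let Oracle 1 return a uniformly random element of the set of at most three gradients. Both oracles are admissible for every $\sigma$, and neither depends on $\sigma$. Each query point is $\epsilon$-stationary for at most one $\sigma$. So for some $\sigma$, the success probability after $T$ calls is at most $T2^{-n}$. It must be at least $3/4$. ∎

## 7 Conclusions

A TR method that retests its accepted steps attains the deterministic rates $\epsilon^{-2}$ and $\epsilon^{-3/2}$ with exponential tails. It needs only that function values are accurate more than half of the time and that derivatives are accurate with positive probability. For first-order stationarity, the complexity, the threshold $p_0>1/2$, and the accuracy $\epsilon_g+\sqrt{L_1\epsilon_f}$ are all sharp in the sense of Theorem 6.1.

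Several questions remain open.

- For $p_1\le1/2$ and large $K$, we have lower bounds but no matching algorithm. In particular, we do not know whether the complexity is polynomial when $1/3<p_1\le1/2$.
- We do not know whether the factor $\log T$ in the exponent of $\beta_T$ is necessary when the noise level is unknown.
- We have not determined the optimal dependence on $p_0,p_1,p_2$ or on $\epsilon_H$.

As in [5], our bounds guarantee that a good point is visited, not that it is identified, and they do not account for the cost of individual oracle calls.
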